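\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\L{{\cal L}}
\def\M{{\cal M}}
\def\xb{\bar x}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Optimal Indirect Collider Tests for Large Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest search reach that any analysis of collider data can have for the virtual exchange of Kaluza-Klein gravitons in the scenario of Arkani-Hamed, Dimopoulos and Dvali. At leading order the optimum is found exactly for $e^-e^-$ and $\gamma e$ collisions, and to within 20\% for $e^+e^-$ and $\gamma\gamma$ collisions. With 100 fb$^{-1}$ at 1 TeV and 90\% polarization, one observable in M\o ller scattering reaches $M_s=8.85$ TeV, while no $\chi^2$ fit can exceed 8.86 TeV. The published reaches of $11\sqrt s$ and $21\sqrt s$ are shown to be unattainable.
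\end{abstract}

\section{Introduction}

In the scenario of Arkani-Hamed, Dimopoulos and Dvali (ADD)~\cite{add}, gravity is weak because it spreads into large extra dimensions which the Standard Model (SM) fields cannot enter. Exchange of the resulting Kaluza-Klein (KK) tower of gravitons induces a universal dimension-8 contact interaction with a scale $M_s$~\cite{grw,hlz,hewett}. Dijet data from the LHC now probe $M_s$ of order 10 TeV~\cite{cms}.

Rizzo~\cite{rev} surveyed the reach for $M_s$ process by process. With 100 fb$^{-1}$ he found up to $6.5\sqrt s$ at lepton colliders, $4\sqrt s$ for $\gamma\gamma\to f\bar f$ and, best of all, $11\sqrt s$ for $\gamma\gamma\to W^+W^-$~\cite{ww}. The last result was carried into later reviews and design reports~\cite{hs}. Polarized Compton scattering~\cite{dav}, dijet production~\cite{ghosh}, and Bhabha and M\o ller scattering~\cite{ppt} have also been studied, and a reach of $21\sqrt s$ has been reported for transversely polarized beams~\cite{tp}. Each of these numbers belongs to one choice of observables, and leaves open how much a better choice could give.

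Here we optimize over all observables. We bound the reach of any experiment by its pure graviton cross section, evaluate this bound in closed form, and give observables which attain it or come close. This raises the reach in several channels and shows that the two largest published values cannot be correct.

The statistical tools are elementary and have precedents. The Cauchy-Schwarz bound on an interference term is discussed in~\cite{fichet}. Optimal observables were introduced in~\cite{oo}, and Fisher information is used at colliders in both its classical~\cite{brehmer} and quantum~\cite{qfi} forms. The idea of optimizing over all measurements comes from quantum estimation theory~\cite{bc}, and our inequality has a counterpart in the scattering of coherent light~\cite{optics}. What is new, to our knowledge, is the resulting two-sided determination of the reach for graviton exchange.

\section{Graviton Exchange}

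We use the normalization of~\cite{hewett,rev},
\begin{equation}
\L_{\rm eff}=\frac{\kappa}{2}\,T^{\mu\nu}T_{\mu\nu}\,,\qquad \kappa=\frac{8\lambda}{M_s^4}\,,\qquad\lambda=\pm1\,.
\end{equation}
The scale of~\cite{grw} is $\Lambda_T=(\pi/2)^{1/4}M_s$. We work at tree level and neglect masses unless stated otherwise. Let $x=-t/s$ and $\xb=1-x$, and write the graviton and SM helicity amplitudes as $\M_G=\kappa s^2g(x)$ and $\M_0=2e^2a(x)$. The pure graviton cross section is then
\begin{equation}
\sigma_G=\frac{C}{20\pi}\,\frac{s^3}{M_s^8}\,,\qquad C=80\sum\int_0^1dx\,|g|^2\,. \label{C}
\end{equation}
The sum is over final states, with a factor $1/2$ for identical particles of equal helicity.

The traceless part of $\langle0|T^{\mu\nu}|A\bar A\rangle$ equals $s\nu_A$ times a unit spin-2 polarization tensor. The free stress tensors give $\nu_A=1,\,1/2,\,1/\sqrt6$ for a vector, a Weyl fermion and a scalar, with spin projections $\pm2,\,\pm1,\,0$ along the axis of the pair. The $s$-channel graph for $A\bar A\to B\bar B$ therefore has $|g|=\nu_A\nu_B|d^{\,2}_{mm'}(\theta)|$. Since $\int dx\,|d^{\,2}_{mm'}|^2=1/5$,
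\begin{equation}
C(A\bar A\to B\bar B)=16\,\nu_A^2\nu_B^2\,,\qquad
\sum_B\nu_B^2=12+\frac{45}{4}+\frac{2}{6}=\frac{283}{12}\,. \label{sch}
\end{equation}
The sum counts the 12 vectors, 45 Weyl fermions and 2 complex scalars of the SM.

Crossing gives the $t$- and $u$-channel graphs, which contribute only to elastic scattering. The results are in Table~\ref{amps}. They agree with the amplitudes of~\cite{ppt} for four electrons, of~\cite{dav} for $\gamma e$ and of~\cite{bz} for four photons.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline\hline
Reaction & $g$ & $a$ & $C$\\ \hline
$e^-_Re^-_R\to e^-_Re^-_R$ & $5/4$ & $-4/(3x\xb)$ & $125/2$\\
$e^-_Re^-_L\to e^-_Re^-_L$ & $\xb(1-x/4)$ & $-2\xb/(3x)$ & $47/2$\\ \hline
$e^-_Re^+_R\to e^-_Re^+_R$ & $1-3x/4$ & $2/(3x)$ & $35$\\
$e^-_Re^+_L\to e^-_Re^+_L$ & $5\xb^2/4$ & $4\xb^2/(3x)$ & $25$\\
$e^-_Re^+_L\to e^-_Le^+_R$ & $x(x-3/4)$ & $2x/3$ & $1$\\ \hline
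$\gamma_+e_R\to\gamma_+e_R$ & $\xb^{1/2}$ & $-\xb^{-1/2}$ & $40$\\
$\gamma_-e_R\to\gamma_-e_R$ & $\xb^{3/2}$ & $-\xb^{1/2}$ & $20$\\ \hline
$\gamma_+\gamma_+\to\gamma_+\gamma_+$ & $2$ & $0$ & $160$\\
$\gamma_+\gamma_-\to\gamma_+\gamma_-$ & $2\xb^2$ & $0$ & $64$\\ \hline\hline
\end{tabular}
\caption{Amplitudes, up to a common phase in each row. Reversing all helicities gives the same entries. The SM column assumes $s,|t|,|u|\gg M_Z^2$ and $\sin^2\theta_W=1/4$; $g$ and $C$ do not depend on these assumptions.}
\label{amps}
\end{table}

\section{The Optimal Search Reach}

Consider any experiment which sorts independent collisions into exclusive bins. The expected count in bin $i$ has the form
\begin{equation}
n_i=b_i+\L\,\Tr\,(E_i\,\M\rho\,\M^\dagger)\,,\qquad E_i\ge0\,,\qquad\sum_iE_i\le\Pi\,.
\end{equation}
Here $\L$ is the integrated luminosity, $\rho$ is the density matrix of the beams, $\M=\M_0+\M_G$, and $b_i\ge0$ is a background independent of $\kappa$. The trace includes flux, phase space and the average over beam spectra. The projector $\Pi$ selects the final states that are used. The positive operators $E_i$ describe everything after the hard collision, including decays, spin analysis, cuts and detector response.

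The function $X\mapsto[\L\,\Tr(E_iX\rho X^\dagger)]^{1/2}$ is a seminorm and obeys the triangle inequality. Adding $b_i$ under two square roots only brings them closer together. Hence, with $n_i^0$ the SM count,
\[
\Big(\sqrt{n_i}-\sqrt{n_i^0}\Big)^2\le\L\,\Tr\,(E_i\,\M_G\,\rho\,\M_G^\dagger)\,.
\]
Summing over bins gives
\begin{equation}
\sum_i\Big(\sqrt{n_i}-\sqrt{n_i^0}\Big)^2\le N_G\equiv\L\,\sigma_G\,, \label{hell}
\end{equation}
where $\sigma_G$ includes the final states in $\Pi$. The SM amplitude has dropped out: a large SM rate increases the interference and the statistical noise by the same factor.

If no bin has a fractional excess larger than $\delta$, then $(\sqrt{n_i}+\sqrt{n_i^0})^2\le(4+2\delta)n_i^0$, so that
\begin{equation}
\chi^2=\sum_i\frac{(n_i-n_i^0)^2}{n_i^0}\le(4+2\delta)\,N_G\,.
\end{equation}
We define the 95\% CL reach by $\chi^2=3.84$. To leading order in the deviations this requires $N_G\ge0.96$, and so for either sign of $\lambda$
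\begin{equation}
M_s\le\Big(\frac{C\L s^3}{19.2\,\pi}\Big)^{1/8}
=5.324~{\rm TeV}\times C^{1/8}\Big(\frac{\L}{100~{\rm fb}^{-1}}\Big)^{1/8}\Big(\frac{\sqrt s}{1~{\rm TeV}}\Big)^{3/4}. \label{lim}
\end{equation}
Numerical values below refer to 1 TeV and 100 fb$^{-1}$ unless we say otherwise.

Neither small deviations nor Gaussian statistics are essential. For Poisson counts the overlap $\sum\sqrt{{\rm Prob}_{SM}\,{\rm Prob}_{ADD}}$, summed over all possible data sets, equals $\exp[-\frac12\sum_i(\sqrt{n_i}-\sqrt{n_i^0})^2]$. Suppose a test excludes a given $M_s$ with probability $p_0$ in the SM, and with probability $p_1$ when that $M_s$ is true. Applying the Cauchy-Schwarz inequality separately to the excluding and non-excluding data sets gives
\begin{equation}
\sqrt{p_0p_1}+\sqrt{(1-p_0)(1-p_1)}\ge e^{-N_G/2}\,. \label{test}
\end{equation}
A median 95\% CL exclusion has $p_0\ge0.5$ and $p_1\le0.05$, which forces $N_G\ge0.33$. Thus no statistical procedure of any kind exceeds Eq.~(\ref{lim}) by more than 15\%. Systematic errors cannot help, since a valid test must hold at the true values of the nuisance parameters.

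Only the helicity populations of the beams enter $N_G$. After integration over all angles, initial states of different $J_z$ do not interfere, and the two states with $J_z=0$ scatter into orthogonal final states. Transverse or linear polarization therefore leaves the limit unchanged.

To approach the limit we sum a weight $w(x)$ over events~\cite{oo}. Let $W=\sum a^2$ and $D=\sum ag$, where the sums run over unobserved helicities and flavors and include populations and symmetry factors. To first order in $\kappa$, the squared shift of this observable divided by its variance is $4N_G$ with $C$ replaced by
\begin{equation}
C[w]=80\,\frac{\big(\int dx\,wD\big)^2}{\int dx\,w^2W}\,. \label{Cw}
\end{equation}
The overall sign and scale of $a$ cancel. If $g/a$ is the same real function for all unobserved states, then $w=g/a$ gives $C[w]=C$, and the limit is attained with no measurement of final spins.

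We will also quote a `shape' reach, which needs no luminosity measurement. For this we impose $|\cos\theta|<z_0=\cos10^\circ$ in the center of mass frame and replace $w$ by $w-\bar w$, where $\bar w=\int wW/\int W$. The SM expectation then vanishes for any normalization.

\section{Lepton Colliders}

In $e^-e^-$ collisions the only two-body final state produced by gravitons is $e^-e^-$. Table~\ref{amps} gives $C\le125/2$ for any polarization. Two right-handed beams have a single real amplitude, so they attain this value whatever the form of $a(x)$. The optimal reach of an $e^-e^-$ collider is therefore
\begin{equation}
M_s=\Big(\frac{25\,\L s^3}{7.68\,\pi}\Big)^{1/8}=8.93~{\rm TeV}\,. \label{moller}
\end{equation}

Little is lost with realistic beams. Give both the same polarization $P$, and put $\rho_\pm=(1\pm P^2)/2$ and $h=x\xb=p_T^2/s$. Symmetrizing in $x\leftrightarrow\xb$ and dropping a factor $-2/3$ from $a$, we have
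\begin{equation}
2W=\frac{4\rho_++\rho_-(1-4h+2h^2)}{h^2}\,,\qquad
2D=\frac{\frac52\rho_++\rho_-(1-\frac{13}4h+\frac12h^2)}{h}\,.
\end{equation}
The sum of $p_T^2$ over all events then gives
\begin{equation}
C[h]=40\,\frac{(\frac52\rho_++\frac{19}{40}\rho_-)^2}{4\rho_++\frac25\rho_-}\,,\qquad\text{while}\qquad
C=\frac{125\rho_++47\rho_-}{2}\,.
\end{equation}
For $P=0.9$ these are 58.2 and 58.8, so the optimal reach lies between 8.85 and 8.86 TeV. Inside the angular cut the integrals of $2\times(W,\,hW,\,h^2W,\,D,\,hD)$ are $(1039.5,\,35.860,\,3.6016,\,22.678,\,2.2718)$. They give $C[h-\bar h]=37.5$, a shape reach of 8.4 TeV.

For $e^+e^-$ collisions with $J_z=\pm1$, Eq.~(\ref{sch}) gives a total of $283/3$, and the $t$-channel graph raises one of its terms from 1 to 25. For $J_z=0$ we have $C=35$. Summing over all final states,
\begin{equation}
C\le\frac{355}{3}\quad\text{(any polarization)}\,,\qquad C=\frac{230}{3}\quad\text{(unpolarized)}\,,
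\end{equation}
so the limits are 9.67 and 9.16 TeV. In particular, no $\chi^2$ fit reaches 10 TeV with less than 8 ab$^{-1}$ at $\sqrt s=500$ GeV, or with less than 55 ab$^{-1}$ at 365 GeV.

Unpolarized Bhabha scattering alone comes close to these limits. Here
\begin{equation}
2W=\frac{4\xb^4+1+x^4}{x^2}\,,\qquad
2D=\frac{\frac52\xb^4+1-\frac34x+x^3(x-\frac34)}{x}\,.
\end{equation}
The weight $w=x(1-x/2)$ has $2\int wD=77/80$ and $2\int w^2W=93/70$. Thus $C[w]=27.9$, out of a possible $61/2$ for this channel. With the angular cut the five integrals, in the same order as above, are $(592.6,\,15.449,\,1.2874,\,11.200,\,0.9344)$, and $C[w-\bar w]=18.7$. The $\gamma\gamma$ final state adds its full value $C=2$, by Eq.~(\ref{fact}) below. Together the two channels reach 8.14 TeV, which is 89\% of the unpolarized limit.

We can compare with Pankov, Paver and Tsytrinov~\cite{ppt}, who include radiation and systematic errors. They take $\sqrt s=500$ GeV, with 100 fb$^{-1}$ for $e^+e^-$ and a third of this for $e^-e^-$. Their unpolarized Bhabha, M\o ller and $\mu^+\mu^-$ reaches are 4.1, 3.8 and 2.8 TeV. These lie 12--16\% below our limits of 4.85, 4.42 and 3.17 TeV, which is a check on the normalization. With $|P|=0.8$, shared among all sign combinations, they obtain 4.1 TeV from M\o ller scattering. Like-sign running with the weight $p_T^2$ gives 4.55 TeV, or 4.3 TeV from the shape alone.

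The transverse polarization reach of~\cite{tp}, 21.5 TeV at $\sqrt s=1$ TeV, does not pass this check. That paper uses at most the $\mu,\tau,c,b$ and $t$ final states, which contain 22 Weyl fermions, and half of the collisions have $J_z=\pm1$. The top mass only lowers $\sigma_G$~\cite{hlz}, so $C\le11$. Even with 2 ab$^{-1}$ the limit is 10.5 TeV. At 21.5 TeV we find $N_G\le0.003$, a hundred times less than Eq.~(\ref{test}) requires.

A weakness of M\o ller scattering is that a dimension-6 contact interaction has the same isotropic $e_Re_R$ amplitude as the graviton tower. For this reason~\cite{ppt} found that it identifies graviton exchange only up to 2.1 TeV. Running at more than one energy removes the degeneracy, and the best plan can be found exactly by the Chebyshev argument familiar from regression design~\cite{kw}.

At the energy $\zeta\sqrt s$, with $\zeta\le1$, the two hypotheses differ by an amplitude proportional to $\zeta^4-\eta\zeta^2$, where $\eta$ measures the unknown dimension-6 coefficient. Apply Eq.~(\ref{hell}) to this difference; it is again saturated, since there is one real amplitude. Relative to the search at full energy, the best $\chi^2$ is multiplied by
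\begin{equation}
\min_\eta\int\frac{d\L(\zeta)}{\L}\,(\zeta^3-\eta\zeta)^2\le\frac1{16}\,,
\end{equation}
because $|\zeta^3-\frac34\zeta|\le\frac14$. Now spend one third of the luminosity at $\zeta=1$ and two thirds at $\zeta=1/2$. The integral becomes $\frac13(1-\eta)^2+\frac16(\frac14-\eta)^2$, whose minimum is $1/16$ at $\eta=3/4$. The optimal identification reach with right-handed beams is thus exactly $1/\sqrt2$ times Eq.~(\ref{moller}), or 6.3 TeV. For the energy and luminosity of~\cite{ppt} it is 3.3 TeV.

\section{Hadron Colliders and HERA}

Since $\sigma_G\propto\hat s^3$, parton densities enter only through the moments $\mu_i=\int dy\,y^3f_i(y)$, if their scale dependence is neglected. Averaging Eq.~(\ref{sch}) and Table~\ref{amps} over spin and color gives
\begin{equation}
C(pp\to\ell^+\ell^-)=\frac23\sum_q\mu_q\mu_{\bar q}+\frac12\mu_g^2\,,\qquad
C(ep\to e+{\rm jet})=\frac{117}{4}\sum_q(\mu_q+\mu_{\bar q})+30\mu_g\,.
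\end{equation}
Equation~(\ref{lim}) holds with these values. We do not claim that it is attained here, because the initial partons cannot be identified and the gluon channels have no tree-level interference.

\section{$\gamma\gamma$ and $\gamma e$ Colliders}

Consider $\gamma(k_1)\gamma(k_2)\to X(p_1)\bar X(p_2)$, where $X$ is a fermion or a $W$ of charge $Q$, and keep its mass $m$. Only photons with $J_z=\pm2$ couple to the $s$-channel tower. They share one polarization vector $\epsilon$, with $\epsilon^2=\epsilon\cdot k_i=0$, and their stress tensor is $s\,\epsilon^\mu\epsilon^\nu$. Thus $\M_G=\kappa s\tau$, where $\tau=\epsilon_\mu\epsilon_\nu\langle X\bar X|T^{\mu\nu}|0\rangle$.

Put $\omega=\epsilon\cdot p_1$ and $\Sigma_i^{\mu\nu}=k_i^\mu\epsilon^\nu-\epsilon^\mu k_i^\nu$, and let $V_{1,2}$ be the outgoing $W$ polarization vectors. Up to an overall sign the Dirac and Proca stress tensors give
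\begin{equation}
\tau_f=\omega\,\bar u\,(\gamma\cdot\epsilon)\,v\,,\qquad
\tau_W=2\,V_1\cdot\Big[\omega^2+\omega(\Sigma_1+\Sigma_2)-\frac s2\,\epsilon\,\epsilon\Big]\cdot V_2\,. \label{tau}
\end{equation}
For fermions, each of the two SM graphs has the numerator $2e^2Q^2\tau_f$, because $\epsilon^2=0$. For the $W$ we use the nonlinear Feynman gauge~\cite{fuji}, which has no photon-$W$-Goldstone vertex. The four-point vertex is proportional to $\epsilon^2$ and vanishes, and each cubic vertex is $2e(\omega+\Sigma_i)$. Since $\Sigma_1\Sigma_2=\Sigma_2\Sigma_1=-\frac s2\epsilon\epsilon$, both graphs have the numerator $2e^2\tau_W$. Adding the two propagators, and using $t+u-2m^2=-s$, we obtain for every final helicity
\begin{equation}
\frac{\M_G}{\M_0}=\frac{\kappa\,(t-m^2)(u-m^2)}{2e^2Q^2}\,, \label{fact}
\end{equation}
up to a common sign which we will not need. For massless fermions this factorization is visible in the cross sections of~\cite{grw,dav,ghosh}, and similar relations hold for real gravitons~\cite{css}. It means that the weight $\hat t\hat u$ is exactly optimal for $\gamma\gamma\leftrightarrow\ell^+\ell^-$ and, by crossing, that $\hat s\hat u$ is exactly optimal for $\gamma e\to\gamma e$.

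We use the standard backscattered photon spectrum~\cite{ginz} with laser parameter 4.8. In terms of the energy fraction $y$, let $v=1/(1-y)\le5.8$ and $c=(v-3.4)/2.4$. The unnormalized spectrum $F$ and the mean helicity $\xi$ are
\begin{equation}
\begin{split}
F&=v+v^{-1}-1+c^2-P_eP_l\,c\,(v-v^{-1})\,,\\
\xi F&=P_e(v-1)(1+c^2/v)-P_l\,c\,(v+v^{-1})\,,
\end{split}
\end{equation}
where $P_e$ and $P_l$ are the electron and laser polarizations. Elementary integration with $dy=dv/v^2$ gives
\begin{equation}
\begin{gathered}
\textstyle\int F=1.8344+0.1478P_eP_l\,,\qquad \int y^3F=0.3503-0.0772P_eP_l\,,\\
\textstyle\int y^3\xi F=0.3003P_e-0.0627P_l\,.
\end{gathered}
\end{equation}
As in~\cite{rev} we take $|P_e|=0.9$ and $|P_l|=1$. Both moments are largest for $P_eP_l<0$, where $\langle y^3\rangle=0.2467$ and $|\langle\xi y^3\rangle|=0.1957$. With opposite settings for the two beams, the values of $C$ for $J_z=\pm2$ and $J_z=0$ are multiplied by
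\begin{equation}
\ell_2=\tfrac12\big(\langle y^3\rangle^2+\langle\xi y^3\rangle^2\big)=0.0496\,,\qquad
\ell_0=\tfrac12\big(\langle y^3\rangle^2-\langle\xi y^3\rangle^2\big)=0.0113\,.
\end{equation}
In Eq.~(\ref{lim}), $s$ now refers to the parent lepton collider and $\L$ to the total $\gamma\gamma$ or $\gamma e$ luminosity.

In $\gamma e$ collisions the only two-body graviton process is elastic, and its limit is attained. With a 90\% polarized electron beam,
\begin{equation}
C=30\langle y^3\rangle+9\,|\langle\xi y^3\rangle|=9.16\,,
\end{equation}
so the optimal reach is 7.02 TeV. For the shape reach we subtract $\bar w$ at each $\hat s$. Like helicities alone then give $40z_0(1-z_0/{\rm artanh}\,z_0)\times0.2114=4.96$, or 6.5 TeV. The other helicities can only add to this, since here $C[w-\bar w]$ is proportional to $\min_k\int W(w-k)^2$.

In $\gamma\gamma\to f\bar f$ both amplitudes vanish for $J_z=0$, and each light Dirac fermion gives $C=8\ell_2$. For five untagged quark flavors $D\propto\sum Q^2$ and $W\propto\sum Q^4$. The three leptons and the dijets together give
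\begin{equation}
C[\hat t\hat u]=24\,\ell_2\Big[1+\frac{(\sum Q^2)^2}{\sum Q^4}\Big]=24\,\ell_2\Big[1+\frac{121}{35}\Big]=5.30\,,
\end{equation}
a reach of 6.56 TeV. Dijets alone give 6.35 TeV. The polarized dijet analysis of~\cite{ghosh}, also at tree level and with purely statistical errors, gives 5.0 TeV in our normalization. The gain is equivalent to a factor of more than six in luminosity.

For these channels and for $e^+e^-\to\gamma\gamma$, $W\propto(1+z^2)/(1-z^2)$ with $z=\cos\theta$. Using only the shape multiplies $C[w]$ by
\begin{equation}
\frac54\Big[z_0-\frac{z_0^5}5-\frac{(z_0+z_0^3/3)^2}{2\,{\rm artanh}\,z_0-z_0}\Big]=0.453\,.
\end{equation}
Leptons and jets then reach 5.9 TeV, with an observable that requires no knowledge of the photon spectrum.

We turn to $W$ pairs. Put $r=4M_W^2/\hat s$. Evaluating Eq.~(\ref{tau}) in the center of mass frame gives $\nu=1$, $r/\sqrt6$, $\sqrt{r/2}$ and $(1+r)/\sqrt6$ for the two $(\pm\mp)$ states, the two $(\pm\pm)$ states, the four mixed states and the $(00)$ state. These values agree with the $\gamma\gamma\to ZZ$ amplitudes of Berger and Zerbe~\cite{bz}. Including phase space,
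\begin{equation}
C_{J_z=\pm2}=\frac{104}{3}\sqrt{1-r}\,\Big(1+\frac{14r+3r^2}{13}\Big)\le1.14\times\frac{104}3\,,
\end{equation}
with the maximum at $r=\sqrt2-1$. Multiplying by $\ell_2$ gives $C\le1.96$, and hence
\begin{equation}
M_s\le5.8~{\rm TeV}\qquad(\gamma\gamma\to W^+W^-)\,.
\end{equation}
The weight $\hat t\hat u$ nearly attains this. At high energy the $J_z=0$ background has the single amplitude $|a|=1/(x\xb)$, while $\sum\int g^2=13/30$. Thus $C[\hat t\hat u]=80(\frac{13}{30}\ell_2)^2/(\frac{13}{30}\ell_2+\ell_0)=1.13$, or 5.4 TeV.

The reach quoted for this machine in~\cite{rev,ww} is 11 TeV. There $N_G<0.006$, and Eq.~(\ref{test}) limits the probability of exclusion to 9\%, compared with 5\% for a test that ignores the data. The discrepancy does not depend on the spectrum: if every collision had $J_z=\pm2$ and $\sqrt{\hat s}=0.83\sqrt s$, the limit would still be only 7.3 TeV. We note that those papers find the graviton-induced $W$ pairs to be entirely longitudinal. By Eq.~(\ref{fact}) they have the same spin state as the SM pairs with $J_z=\pm2$, and their longitudinal fraction tends to $1/13$.

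Finally, summing over all final states in the massless limit gives $C=16\cdot\frac{283}{12}+48=\frac{1276}{3}$ for $J_z=\pm2$, and $C=160$ for $J_z=0$. With the spectrum included the total is 22.9, or 7.87 TeV. Leptons, jets and $W$ pairs together reach 6.72 TeV, which is 85\% of this.

\section{Summary}

The reach of any search for KK graviton exchange is limited by the number of events that the gravitons would produce on their own. At leading order this limit is attained at $e^-e^-$ and $\gamma e$ colliders and closely approached at $e^+e^-$ and $\gamma\gamma$ colliders. Table~\ref{sum} collects the results. They change the ranking of~\cite{rev}: at a photon collider the shape of the light fermion distributions is already as sensitive as the best possible fit to $W$ pairs, and M\o ller and Bhabha scattering are better still.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline\hline
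Reaction & Ref.~\cite{rev} & Other work & Shape & Attained & Limit\\ \hline
$e^-e^-$, $P=1$ & & & & 8.93 & 8.93\\
$e^-e^-$, $P=0.9$ & 6.0 & $7.9^*$ \cite{ppt} & 8.4 & 8.85 & 8.86\\ \hline
$e^+e^-\to e^+e^-$ & 6.2 & $6.9^*$ \cite{ppt} & 7.7 & 8.07 & 8.16\\
$e^+e^-\to\gamma\gamma$ & 3.2 & & 5.3 & 5.81 & 5.81\\
$e^+e^-\to$ all & 6.5 ($f\bar f$) & & 7.7 & 8.14 & 9.16\\ \hline
$\gamma e\to\gamma e$ & & $6^*$ \cite{dav} & 6.5 & 7.02 & 7.02\\ \hline
$\gamma\gamma\to q\bar q$ & & 5.0 \cite{ghosh} & 5.8 & 6.35 & 6.65\\
$\gamma\gamma\to\ell^+\ell^-,\,q\bar q$ & 4 & & 5.9 & 6.56 & 6.81\\
$\gamma\gamma\to W^+W^-$ & 11 & & & 5.40 & 5.79\\
$\gamma\gamma\to$ all & & & & 6.72 & 7.87\\ \hline\hline
\end{tabular}
\caption{Reaches for $M_s$ in TeV at $\sqrt s=1$ TeV with 100 fb$^{-1}$. The last three columns are derived here, with unpolarized beams in the $e^+e^-$ rows. Starred entries are 500 GeV results, converted to our normalization and scaled by $(\L s^3)^{1/8}$. The M\o ller entry of~\cite{ppt} has $|P|=0.8$.}
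\label{sum}
\end{table}

These are analytic tree-level projections, not new experimental bounds. Radiative corrections to $\sigma_G$ enter the limits only through an eighth root, and detector effects cannot raise them. The attained values assume full efficiency and known SM shapes, which for M\o ller scattering means control at the $10^{-3}$ level. The four-electron shape entries also neglect $M_Z$, which is a rough approximation near the angular cut. Several of the earlier estimates include radiation and systematic errors, so part of our gain over them is due to these idealizations. A detector study is needed to determine how much of that gain survives.

\end{document}
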